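# Landau–Ginzburg models on Stein manifolds without Cartan's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babalic, Doryn, Lazaroiu and Tavakol proved that, on a Calabi–Yau Stein manifold, the Dolbeault category of a Landau–Ginzburg model is equivalent to the category of projective factorizations over the ring of holomorphic functions. They also computed the bulk algebra. We give a short proof of these results from the definition of a Stein manifold. It uses no coherent sheaves, sheaf cohomology or spectral sequences, and it quotes neither Cartan's theorems nor the Serre–Swan theorem. After the equation $\bar\partial u=f$ has been solved, a single form $(1-\delta\sigma)^{d+1}$ does the remaining work of sheaf theory.

## 1. Statement and previous work

Let $X$ be a connected Stein manifold of dimension $d\ge1$. Put $R=\mathcal O(X)$ and let $W\in R$. We use two of the Stein axioms:

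- **(S1)** The holomorphic hull of each compact set is compact.
- **(S2)** Near each point, some $d$ elements of $R$ are local coordinates.

A *bundle* is a holomorphic vector bundle of finite rank. Write $\Gamma(U,V)$ for the holomorphic sections of $V$ over $U$. Write $A^k(U,V)$ for the smooth $V$-valued $(0,k)$-forms, and $A=\bigoplus_k A^k$.

A *complex of bundles* is a $\mathbb Z$- or $\mathbb Z/2$-graded bundle $V$ with a holomorphic endomorphism $q$ of degree one such that $q^2=0$. Extend $q$ to forms by $q(\rho\otimes v)=(-1)^{|\rho|}\rho\otimes qv$, and put $\delta=\bar\partial+q$. With the total grading on the right, we have an inclusion of complexes of $R$-modules
$$(\Gamma(X,V),q)\hookrightarrow(A(X,V),\delta).\tag{1}$$

The objects studied in [1] are the following.

- A *holomorphic factorization* $a=(E,D)$ is a $\mathbb Z/2$-graded bundle with an odd holomorphic endomorphism satisfying $D^2=W$. These are the objects of two dg categories, $\mathrm F(X,W)$ and $\mathrm{DF}(X,W)$. Their morphism complexes are the left and right sides of (1), respectively, for
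$$V=\mathrm{Hom}(E_1,E_2),\qquad qf=D_2f-(-1)^{|f|}fD_1.$$
- The dg category $\mathrm{PF}(X,W)$ is defined like $\mathrm F(X,W)$, with finitely generated projective $R$-modules in place of bundles. A prefix $\mathrm H$ denotes the total cohomology category.
- The *bulk algebra* $\mathrm{HPV}(X,W)$ is the cohomology of $A(X,\Lambda TX)$. Here $\Lambda^kTX$ has degree $-k$, and $q=\iota_W$ is contraction with $-i\,\partial W$.
- The *disk algebra* $\mathrm{HPV}(X,a)$ is the cohomology of $A(X,\Lambda TX\otimes\mathrm{End}\,E)$, with $q=\iota_W+[D,\cdot\,]$.

**Theorem.**

**(a)** *The inclusion $\mathrm F(X,W)\to\mathrm{DF}(X,W)$ is a quasi-equivalence. Taking global sections is an equivalence of dg categories $\mathrm F(X,W)\to\mathrm{PF}(X,W)$. Hence, as $\mathbb Z/2$-graded $R$-linear categories,*
$$\mathrm{HDF}(X,W)\simeq\mathrm{HF}(X,W)\simeq\mathrm{HPF}(X,W).$$

**(b)** *The bulk and disk algebras are the cohomology algebras of the corresponding complexes of global holomorphic sections. The terms of these complexes are finitely generated projective $R$-modules.*

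**(c)** *Suppose that the critical set $Z$ of $W$ is discrete, possibly infinite. Then $\mathrm{HPV}(X,W)$ is concentrated in degree zero, and there are isomorphisms of $R$-algebras*
$$\mathrm{HPV}^0(X,W)\cong R/\iota_W\Gamma(X,TX)\cong\prod_{p\in Z}\mathcal O_{X,p}/(\partial_1W,\dots,\partial_dW)=\mathrm{Jac}(X,W).$$

Part (a) is the main result of [1] (Theorem 5.4 and Proposition 5.9). Part (b) is its Theorem 4.2 and Proposition 6.1, and part (c) is its Proposition 4.3. That paper assumes that $X$ is Calabi–Yau and that $W$ is nonconstant. Neither assumption is needed.

### Previous proofs

The proof in [1] compares the two sides of (1) by spectral sequences and Cartan's Theorem B. It passes to modules by quoting the Serre–Swan theorem for Stein manifolds [2, 3]. It obtains (c) from hypercohomology and Theorem B for the Jacobi sheaf.

Earlier, Li, Li and Saito [4, §2.2] treated the bulk algebra on Stein domains in $\mathbb C^d$. Shklyarov [5, Proposition 3.3] treated matrix factorizations on affine open subsets of $\mathbb C^d$.

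The spectral sequences can be replaced by a recursion on form degree. This is done for branes by Eager, Hori, Knapp and Romo [6], and for Koszul complexes by Fan and Wang [7, §3]. The simplest existing route that I know therefore combines this recursion with Theorem B and the Serre–Swan theorem.

That route is short on the page, but the two quoted theorems contain the difficulty (see Remark 1). The comparison made here is between complete proofs, with those inputs included.

### What is new

The simplification is that the comparison (1), which has to be proved anyway, can replace the other global inputs. We apply it to Koszul complexes and combine it with a short localization lemma.

| Step | Existing route | Here |
|---|---|---|
| Sections with a prescribed value, needed for Serre–Swan | Theorem A, proved by coherent sheaves or a further $L^2$ argument | Lemma 3 |
| Jacobi algebra | Hypercohomology and Theorem B for a sheaf that is not locally free | Lemma 3 again |
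| Localization near a zero set | Inversion of an operator off the zero set, followed by a cutoff [4, 5] | The polynomial $(1-\delta\sigma)^{d+1}$ |

Only the smooth, qualitative $\bar\partial$-equation for bundles is then left. We solve it directly, without domains of unbounded operators, a density lemma or Runge approximation.

The underlying techniques are classical. Lemma 1 is a stripped-down form of the method of Andreotti–Vesentini [8] and Hörmander [9], with Gaffney's cutoffs. Lemma 2 is the known recursion. The use of Koszul complexes with $\bar\partial$ goes back to Hörmander [10], and Lemma 3 is a variant of the cutoffs in [4, 5, 11]. The general position and idempotent arguments are also standard.

**Facts used without proof.** Besides basic differential geometry, we use the Riesz representation theorem, interior elliptic regularity and Baire's theorem. We also use that a smooth image of a manifold of smaller dimension has measure zero. Part (c) alone needs one local fact, which [1] also quotes:

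> **(K)** If $d$ holomorphic germs at $0\in\mathbb C^d$ have $0$ as an isolated common zero, then their Koszul complex over $\mathcal O_{\mathbb C^d,0}$ is exact in negative degrees [12, Chapter 5].

## 2. Solving the $\bar\partial$-equation

**Lemma 1.** *Let $V$ be a bundle and $k\ge1$. Every $\bar\partial$-closed $f\in A^k(X,V)$ is $\bar\partial$-exact.*

**Proof.** *The metric.* By (S1), exhaust $X$ by compact sets $K_n\subset\operatorname{int}K_{n+1}$, each equal to its hull. For $x\notin K_n$, some $g\in R$ satisfies $\sup_{K_n}|g|<1<|g(x)|$. Take high powers of finitely many such functions, and small multiples of finitely many functions from (S2). The sum $\psi_n$ of their squared moduli can be made to satisfy
$$\psi_n<2^{-n}\ \text{ and }\ i\partial\bar\partial\psi_n>0\ \text{ on }K_n,\qquad \psi_n\ge n\ \text{ on }K_{n+2}\setminus\operatorname{int}K_{n+1}.$$
By Cauchy's estimates, $\psi=\sum\psi_n$ is smooth. It is nonnegative, proper and strictly plurisubharmonic.

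Give $X$ the Kähler form $i\partial\bar\partial(\psi+\psi^2)$. This form dominates $i\partial\psi\wedge\bar\partial\psi$, so $|\bar\partial\psi|\le1$. Choose a real $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\eta_n=\eta(\psi/n)$. These functions have compact support, equal $1$ on any given compact set for large $n$, and satisfy $\sup|\bar\partial\eta_n|\to0$.

*The weight.* Fix a Hermitian metric on $V$ and multiply it by $e^{-\varphi}$, where $\varphi$ will be chosen below. Norms and formal adjoints refer to the new metric. Let $\nabla$ be the connection on $V$-valued forms induced by the Levi-Civita and Chern connections.

Take a local unitary frame $e_j$ of $TX$ with dual frame $\theta_j$, and put $\varepsilon_j=\bar\theta_j\wedge{}$. The Levi-Civita connection is torsion-free and, since the metric is Kähler, preserves types. Therefore
$$\bar\partial=\sum_j\varepsilon_j\nabla_{\bar j},\qquad\bar\partial^*=-\sum_j\varepsilon_j^*\nabla_j .$$
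The anticommutator of $\varepsilon_j$ and $\varepsilon_l^*$ is $1$ if $j=l$ and $0$ otherwise. Hence
$$\Box:=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial=-\sum_j\nabla^2_{j,\bar j}+\sum_{j,l}\varepsilon_j\varepsilon_l^*\bigl(\nabla^2_{l,\bar j}-\nabla^2_{\bar j,l}\bigr).$$

The first term is the nonnegative operator $(\nabla^{0,1})^*\nabla^{0,1}$. The bracket is the curvature, which equals its value for $\varphi=0$ plus the scalar $\partial\bar\partial\varphi(e_l,\bar e_j)$.

At a given point, diagonalize this Levi form, with eigenvalues $\lambda_j$. Its contribution to $\Box$ is $\sum\lambda_j\varepsilon_j\varepsilon_j^*$, which multiplies $\bar\theta_J$ by $\sum_{j\in J}\lambda_j$. The rest of the curvature term has operator norm at most a continuous function $C$ independent of $\varphi$. Since $|J|=k\ge1$, the condition that all $\lambda_j\ge1+C$ implies
$$\|u\|^2\le\|\bar\partial u\|^2+\|\bar\partial^*u\|^2\tag{2}$$
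for every compactly supported $u\in A^k(X,V)$.

Take $\varphi=\tau(\psi)$ with $\tau$ smooth, convex and increasing, so that $i\partial\bar\partial\varphi\ge\tau'(\psi)\,i\partial\bar\partial\psi$. On $[0,\infty)$, both $\tau$ and $\tau'$ can be made to exceed any given locally bounded function. As $\psi$ is proper, we can thus arrange both (2) and $\|f\|<\infty$.

*The solution.* Complete the compactly supported forms in the Hilbert norm given by the right side of (2). By (2), pairing with $f$ is a bounded functional. The Riesz theorem gives an $L^2$ form $v$ with $\bar\partial v,\bar\partial^*v\in L^2$ and $\Box v=f$ in the sense of distributions. By elliptic regularity, $v$ is smooth.

The form $b=\bar\partial^*\bar\partial v=f-\bar\partial\bar\partial^*v$ is $\bar\partial$-closed. Thus
$$\|\eta_nb\|^2=\langle\bar\partial v,\bar\partial(\eta_n^2b)\rangle=2\langle\bar\partial v,\bar\partial\eta_n\wedge\eta_nb\rangle\le2\sup|\bar\partial\eta_n|\,\|\bar\partial v\|\,\|\eta_nb\|.$$
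So $\|\eta_nb\|\to0$. Hence $b=0$ and $f=\bar\partial(\bar\partial^*v)$. ∎

## 3. Comparison and localization

**Lemma 2.** *For every complex of bundles, (1) is a quasi-isomorphism.*

**Proof.** We claim that if $\delta u$ has form degree zero, then $u=t+\delta v$ for some holomorphic section $t$ and some form $v$.

Let $u_k$ be the component of $u$ of highest form degree. The component of $\delta u$ of form degree $k+1$ is $\bar\partial u_k$, so $\bar\partial u_k=0$. If $k=0$, then $u$ is holomorphic. Otherwise $u_k=\bar\partial w$ by Lemma 1, and replacing $u$ by $u-\delta w$ lowers $k$. This proves the claim.

Applied to cocycles, the claim gives surjectivity on cohomology. If a holomorphic section equals $\delta u$, the claim shows that it equals $\delta t=qt$. This gives injectivity. ∎

Now let $G$ and $V$ be bundles, and let $s\in\Gamma(X,G^*)$. The *Koszul complex* $K=\Lambda G\otimes V$ has $\Lambda^kG\otimes V$ in degree $-k$. Its differential is contraction with $s$.

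**Lemma 3.** *If an open set $U$ contains the zeros of $s$, then the restriction map $\Gamma(X,K)\to A(U,K)$ is a quasi-isomorphism.*

**Proof.** By a partition of unity, choose a smooth section $\sigma$ of $G$ on $X$ with $s(\sigma)=1$ near $X\setminus U$. In the dg algebra $A(X,\Lambda G)$, consider the degree-zero cocycle
$$g=(1-\delta\sigma)^{d+1}.$$
We have $\delta\sigma=s(\sigma)+\bar\partial\sigma$. Near $X\setminus U$, therefore, $g=(-\bar\partial\sigma)^{d+1}$. This vanishes, because it has form degree $d+1$.

Multiplying by $g$ and extending by zero thus defines a chain map $A(U,K)\to A(X,K)$. Both of its composites with restriction are multiplication by $g$. This is homotopic to the identity, because
$$1-g=\delta h,\qquad h=\sigma\sum_{j=0}^d(1-\delta\sigma)^j,$$
and so $u-gu=\delta(hu)+h\,\delta u$. Hence $A(X,K)\to A(U,K)$ is a homotopy equivalence. Now apply Lemma 2. ∎

## 4. Bundles are summands of trivial bundles

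**Lemma 4.** *Every bundle $V$ on $X$ is a holomorphic direct summand of a trivial bundle $\mathcal O^N$.*

**Proof.** *Global sections span each fibre.* Fix $x\in X$, and take $f_1,\dots,f_d\in R$ that are coordinates centred at $x$. Let $B$ be a small coordinate ball about $x$ over which $V$ is trivial. Apply Lemma 3 with
$$G=\mathcal O^d,\qquad s=(f_1,\dots,f_d),\qquad U=X\setminus\partial B.$$
Let $e\in\Gamma(U,V)$ have any prescribed value at $x$ and vanish outside $\overline B$. It is a cocycle of degree zero. Lemma 3 gives $t\in\Gamma(X,V)$ with $t-e=\delta u$ on $U$. In form degree zero this reads $t-e=\sum f_ju_j$, with $u_j$ smooth. Hence $t(x)=e(x)$.

*Finitely many sections span all fibres.* Let $r\ge1$ be the rank of $V$, and put $N=d+r^2$. By the first step, $X$ is covered by countably many compact sets $L$, each with an open neighbourhood $\Omega$ on which $r$ global sections form a frame. In the Fréchet space $\Gamma(X,V)^N$, the tuples that span $V$ over $L$ form an open set. We show that this set is dense.

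In the frame, a tuple is a holomorphic $r\times N$ matrix $M(x)$ on $\Omega$. By subtracting constant combinations of the frame sections, we can change it to $M(x)-T$ for any constant matrix $T$. If this has rank less than $r$ at some $x\in\Omega$, then
$$T=M(x)-PQ,\qquad P\in\mathbb C^{r\times(r-1)},\quad Q\in\mathbb C^{(r-1)\times N}.$$
The triples $(x,P,Q)$ form a manifold of complex dimension
$$d+(r-1)(r+N)=rN-r<rN.$$
So the bad matrices $T$ form a null set, and there are arbitrarily small good ones. This proves density. Baire's theorem now gives a tuple that spans everywhere, that is, a holomorphic surjection $\alpha:\mathcal O^N\to V$.

*The surjection splits.* Choose a smooth right inverse $\beta$ of $\alpha$. Since $\alpha\,\bar\partial\beta=0$, the closed form $\bar\partial\beta$ takes values in the bundle $\mathrm{Hom}(V,\ker\alpha)$. By Lemma 1 it equals $\bar\partial\gamma$ for a smooth section $\gamma$ of that bundle. Then $\beta-\gamma$ is a holomorphic right inverse of $\alpha$. ∎

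## 5. Proof of the theorem

**(a)** The inclusion $\mathrm F\to\mathrm{DF}$ is the identity on objects and preserves composition and units. By Lemma 2 it is a quasi-equivalence.

For bundles $V$ and $V'$, consider the natural map
$$\Gamma(X,\mathrm{Hom}(V,V'))\to\mathrm{Hom}_R(\Gamma(X,V),\Gamma(X,V')).$$
It is bijective for trivial bundles, since both sides are then the same space of matrices over $R$. Bijectivity passes to direct summands, so by Lemma 4 it holds for all bundles. Lemma 4 also shows that $\Gamma(X,V)$ is finitely generated and projective.

Conversely, a finitely generated projective module is isomorphic to the image of an idempotent matrix $\pi$ over $R$. The rank of $\pi(x)$ equals its trace, so it is continuous and hence constant. The pointwise images therefore form a bundle, whose module of sections is the image of $\pi$.

Thus $\Gamma$ is an $R$-linear equivalence from bundles to finitely generated projective modules. Apply it to even and odd parts. It identifies the odd endomorphisms with square $W$, and it identifies the morphism complexes. This gives $\mathrm F\simeq\mathrm{PF}$.

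**(b)** Apply Lemma 2 to $\Lambda TX$ and to $\Lambda TX\otimes\mathrm{End}\,E$. In both cases (1) preserves products. The terms are finitely generated and projective by Lemma 4.

**(c)** Let $K=(\Lambda TX,\iota_W)$. Let $U$ be a union of disjoint coordinate balls, one about each point of $Z$. Consider
$$\Gamma(X,K)\longrightarrow\Gamma(U,K)\longrightarrow A(U,K).$$
The composite is a quasi-isomorphism by Lemma 3. So is the second map, by Lemma 2 on each ball and exactness of products. Hence so is the first map.

Now let the radii of the balls shrink independently. Since direct limits are exact, taking germs gives a quasi-isomorphism
$$\Gamma(X,K)\longrightarrow\prod_{p\in Z}K_p .$$
Here $K_p$ is the complex of germs at $p$. Up to the factor $-i$, it is the Koszul complex of $\partial_1W,\dots,\partial_dW$. By (K), it has cohomology only in degree zero. In that degree we obtain the algebra isomorphism
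$$R/\iota_W\Gamma(X,TX)\ \cong\ \prod_{p\in Z}\mathcal O_{X,p}/(\partial_1W,\dots,\partial_dW).$$
Together with (b), this proves (c). ∎

## 6. Two remarks

In both remarks, $S=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and $a=(\mathcal O\oplus\mathcal O,\,zS)$ is a factorization of $W=z^2$.

**Remark 1 (Lemmas 1 and 4 cannot be bypassed).** Part (a) implies both lemmas on every Calabi–Yau Stein manifold $Y$.

Let $f\in A^k(Y,V)$ be $\bar\partial$-closed, with $k\ge1$. On $X=Y\times\mathbb C$, the form $f\otimes\mathrm{id}$ is a closed morphism from $a$ to $V\otimes a$ in $\mathrm{DF}(X,z^2)$. By (a), it equals $t+\delta u$ with $t$ holomorphic. Restrict to $z=0$, where $\delta=\bar\partial$. The component of form degree $k$ shows that $f$ is exact.

Also, for any $W$ on $Y$, every bundle $V$ is the even part of the factorization $V\oplus V$ with maps $1$ and $W$. So the equivalence $\mathrm F\simeq\mathrm{PF}$ contains the Serre–Swan theorem. For this reason we have proved both inputs instead of citing them.

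**Remark 2 (the disk algebra).** Proposition 6.4 of [1] asserts in addition that, for discrete $Z$,
$$\mathrm{HPV}(X,a)\cong\mathrm{Jac}(X,W)\otimes_R\mathrm{End}_{\mathrm{HF}}(a).$$
We have omitted this formula because it fails for $X=\mathbb C$ and the factorization $a$ above.

Indeed, by (b), the disk algebra is computed by the cone of multiplication by $-2iz$ on $(\mathrm{Mat}_2(R),\,z[S,\cdot\,])$. This cone is quasi-isomorphic to $\mathrm{Mat}_2(\mathbb C)$ with zero differential, so the left side has dimension $4$.

On $\mathrm{Mat}_2(\mathbb C)$, the kernel and image of the supercommutator $[S,\cdot\,]$ coincide and have dimension $2$. Hence $\mathrm{End}_{\mathrm{HF}}(a)\cong(R/zR)^2$. Since $\mathrm{Jac}(X,W)=R/zR$, the right side has dimension $2$. The theorem above does not depend on that formula.
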